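\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CalT}{\mathcal{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pf}{\noindent{\bf Proof:} }

\title{A Crystallographic Restriction for Monotiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Taylor--Socolar, Hat and Spectre tilings use one tile, and have only rotational symmetries that crystals also have. The classical five-fold, eight-fold, twelve-fold and icosahedral tilings use at least two tiles. We show that this is unavoidable.

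Take an ergodic tiling system of finite local complexity in $\RR^d$, with tiles of any shape, and let $K$ be the field generated by the traces of the symmetries of its diffraction. We prove that the volumes of the tiles span a rational vector space of dimension at least $[K:\QQ]$. Thus, in the plane and in space, such a system made from one tile obeys the crystallographic restriction, and $n$-fold symmetry needs at least $\varphi(n)/2$ tiles. Inflation symmetries are restricted in the same way.

For every finite subgroup of $O(d)$ we construct, from a model set, a tiling whose tiles have exactly $[K:\QQ]$ different volumes. Finally, whenever this minimum is attained, the volumes determine the frequencies with which they occur.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the symmetry that is available to a tiling made from one tile. Our starting point is the study by Lee and Moody \cite{LM} of the Taylor--Socolar tilings \cite{ST}. These tilings are forced by matching rules on one hexagon and its mirror image. Lee and Moody described them as model sets, which implies that their diffraction is pure point. Pure point diffraction has since been established for the Hat and the Spectre as well \cite{Hat,Spectre,BGS,BGMS}. So a single tile can produce perfect aperiodic order.

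Yet none of these examples has the feature by which quasicrystals were first recognized, namely a diffraction pattern with a symmetry that no crystal can have. All three are six-fold. This is so even for the Spectre, which occurs in twelve orientations. The recent three-dimensional monotile of Tsiokos \cite{Tsiokos} is built on the cubic grid. By contrast, two tiles are enough for five-fold, eight-fold, twelve-fold and icosahedral symmetry \cite{BG}. It is natural to ask whether the last step can be taken. Is there a monotile that does what Penrose's two rhombs do?

We show that there is not. Suppose that a tiling has finite local complexity and is statistically homogeneous, in the sense of being typical for an ergodic measure. Place atoms on its tiles by any local rule, and let $K$ be the field generated by the traces of the symmetries of the resulting diffraction pattern. The main result, Theorem~\ref{main}, is that
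\[
\dim_\QQ \big(\text{span of the volumes of the tiles}\big)\ \ge\ [K:\QQ]\,.
\]
The tiles may be disconnected or fractal, and they may carry any matching rules. If they are all congruent then $K=\QQ$, and in dimensions $2$ and $3$ this is exactly the crystallographic restriction (Corollary~\ref{mono}). In particular there is no pentagonal monotile and no icosahedral one in this setting. More generally $n$-fold symmetry needs at least $\varphi(n)/2$ tiles, where $\varphi$ is Euler's function, so the classical examples are optimal. The theorem also applies to inflations. The factor $2$ of the Taylor--Socolar tilings is allowed, but the golden mean cannot act as an exact similarity on a tiling by one tile.

The bound cannot be improved. For every finite group $G\subset O(d)$ we use a model set to construct a tiling with $G$-invariant diffraction and with exactly $[K:\QQ]$ tile volumes, where now $K$ is generated by the traces of $G$ (Theorem~\ref{sharp}). Tilings which attain the bound have their frequencies determined by their volumes (Proposition~\ref{extremal}).

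The idea of the proof is simple. We triangulate the tiling and apply a field automorphism $\sigma$ of $\CC$ to the coordinates of the vertices. The resulting piecewise affine map is close to a linear map $E_\sigma$ on large scales. On the one hand, $\det E_\sigma$ is the sum of the conjugated tile volumes, weighted by their frequencies (Theorem~\ref{formula}). With only one volume this sum cannot vanish. On the other hand, $E_\sigma$ intertwines each symmetry with its conjugate under $\sigma$. If $E_\sigma$ is invertible then $\sigma$ must fix the trace of that symmetry.

The two hypotheses are the usual ones in the theory of model sets, and neither can be dropped. We return to this in \S\ref{cr}.

Some comments on earlier work are in order. The use of additive maps in dissection problems goes back to Dehn \cite{Dehn}, and Laczkovich \cite{Lac90} used field isomorphisms to form conjugates of finite tilings. Lipschitz lifts of Delone sets are the address maps of Lagarias \cite{Lag}. The fact that a mean Jacobian is the Jacobian of a mean slope is a case of the multiplicativity of the Ruelle--Sullivan map \cite{KP}. Identities of this kind are known for square--triangle tilings \cite{OH}, and they have been used to study matching rules \cite{KK} and to prove aperiodicity \cite{KLM}. For inflation tilings, restrictions on symmetry and on the number of tiles can be read from the algebraic properties of the expansion, see \cite{KS,ND,Pautze}. We assume no inflation, and we know of no earlier lower bound of this kind for general tilings. The obstruction is not that one tile is combinatorially too weak: tiling space by translates of one polycube is already undecidable \cite{DL}.

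\section{The hull}\label{hull}

\subsection{Tiling systems}\
A {\bf tile} is a compact subset of $\RR^d$ of positive volume, together with a color. A {\bf tiling} is a set of tiles which cover $\RR^d$ and overlap only in sets of measure $0$. We fix prototiles $t_1,\dots,t_m$ and consider tilings by their translates. We call $x$ the {\bf position} of the tile $t_j+x$. Rotated, reflected or recolored copies of a tile count as separate prototiles. Thus the case of a monotile is the case in which all the $t_j$ are congruent as sets.

A {\bf hull} is a non-empty translation invariant set $X$ of such tilings which is closed in the local topology and has {\bf finite local complexity}. This means that, up to translation, only finitely many patches of any given diameter occur in its tilings. A hull is compact. A {\bf tiling system} $(X,\mu)$ is a hull together with a probability measure that is invariant and ergodic under translations.

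A tiling with finite local complexity and uniform patch frequencies has a uniquely ergodic hull \cite{LMS}, and so defines a tiling system. This covers regular model sets and the tilings of \cite{LM}. Random tilings are covered too, provided that their law is ergodic.

We use the pointwise ergodic theorem in the following form. If $\Phi$ is a bounded measurable function on $X$, then for almost every $\CalT\in X$ and every box $U$, the average of $\Phi(\CalT-x)$ over $x\in RU$ tends to $\int\Phi\,d\mu$ as $R\to\infty$. In particular the tiles of type $j$ have an almost sure number per unit volume, their {\bf frequency} $f_j$. Writing $v_j=\vol(t_j)$, we have
\begin{equation}\label{one}
f_1v_1+\dots+f_mv_m=1\,.
\end{equation}

\subsection{Atoms and diffraction}\
On each prototile we mark a finite, possibly empty, set of points with positive weights. These are the {\bf atoms}. A tiling $\CalT$ then carries a set $\Lambda=\Lambda(\CalT)$ of atoms with weights $w(p)$, the weights of coincident atoms being added. We assume that the mean weight $\rho$ per unit volume is positive. Colors can be refined so as to record the surroundings of each tile, and this does not affect volumes. Hence the vertices of a tiling, or any other point set derived from it by a local rule, can serve as atoms.

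The {\bf autocorrelation} is the measure
\begin{equation}\label{auto}
\gamma(A)=\int_X\ \sum_{p\in\Lambda\cap[0,1)^d}\ \sum_{q\in\Lambda\cap(p+A)} w(p)w(q)\ d\mu\,.
\end{equation}
It is concentrated on the set $D$ of all differences between two atoms of a tiling in $X$, which is locally finite. We write $\eta(z)=\gamma(\{z\})$. The Fourier transform $\widehat\gamma$ is the {\bf diffraction} of almost every tiling of the system \cite{BL}. An orthogonal map preserves $\widehat\gamma$ if and only if it preserves $\gamma$.

\begin{lemma}\label{spread}
For every box $U$ we have $\gamma(RU)=(\rho^2\vol(U)+o(1))R^d$ as $R\to\infty$.
\end{lemma}

\Pf For almost every tiling and each $p$, the atoms in $p+RU$ have total weight $(\rho\vol(U)+o(1))R^d$. This weight is $O(R^d)$ uniformly on $X$, so dominated convergence applies in \eqref{auto}. \qed

\medskip
The following notion lets us treat rotations and inflations together.

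\begin{definition}
A map $g\in GL_d(\RR)$ is {\bf admissible} if there is a $c>0$ such that $\eta(gz)\ge c\,\eta(z)$ for all $z$. The {\bf symmetry field} $K$ is the subfield of $\RR$ generated by the traces of all admissible maps.
\end{definition}

\begin{remark}\label{sources}
Products of admissible maps are admissible. There are three main sources of them.
\begin{itemize}
\item[(i)] Every orthogonal symmetry of the diffraction is admissible.
\item[(ii)] Suppose that an orthogonal map $g$ preserves $\mu$, colors being ignored. This happens if $X$ is uniquely ergodic and $gX=X$. With a unit atom at the centroid of each tile, $g$ preserves $\gamma$ and so is admissible.
\item[(iii)] Suppose that $X$ is uniquely ergodic and that $g\Lambda\subset\Lambda$ for the atoms of one of its tilings. Each pair of atoms with difference $z$ is mapped to a pair with difference $gz$. Hence $g$ is admissible, with $c=(w_{\min}/w_{\max})^2/|\det g|$.
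\end{itemize}
\end{remark}

\section{The triangulation}\label{triangulation}

Since nothing is assumed about the shapes of the tiles, we begin by laying a triangulation over the tiling.

\begin{lemma}\label{delaunay}
Every Delone set $\Pi\subset\RR^d$ is the vertex set of a triangulation of $\RR^d$, chosen by a rule that commutes with translations. The simplices containing a point $x$ depend only on the part of $\Pi$ within distance $2R_0$ of $x$, and lie within that distance, where $R_0$ is the covering radius of $\Pi$.
\end{lemma}

\Pf The Delaunay cells of $\Pi$ form a face-to-face tiling by convex polytopes. Each is the convex hull of the points of $\Pi$ on the boundary of an empty ball of radius at most $R_0$. Triangulate their faces in order of increasing dimension. Each face is coned from its lexicographically least vertex over those of its proper faces which do not contain that vertex. The triangulation of a face depends only on that face, so the pieces fit together. \qed

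\medskip
For $\CalT\in X$ we apply this to the set $\Pi(\CalT)$ of all tile positions and all atoms. By finite local complexity this is a Delone set, with constants independent of $\CalT$. For the same reason only finitely many simplices occur up to translation, and so do only finitely many pairs consisting of a tile and a simplex that meets it.

Let $\sigma\in\Aut(\CC)$ be any field automorphism. We let it act on vectors and matrices entry by entry. It is usually discontinuous, but it is additive and it respects matrix products, traces and determinants.

\begin{definition}
The {\bf conjugate lift} of $\CalT$ by $\sigma$ is the continuous map $F:\RR^d\longrightarrow\CC^d$ which is affine on each simplex and satisfies $F(p)=\sigma(p)$ for all $p\in\Pi(\CalT)$.
\end{definition}

Let $\Delta$ be a simplex. Let $M$ be the matrix whose columns are the edge vectors from one of its vertices, ordered so that $\det M=d!\vol(\Delta)$. On $\Delta$ the derivative of $F$ is $\sigma(M)M^{-1}$, and so
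\begin{equation}\label{jac}
\int_\Delta\det DF=\sigma(\vol(\Delta))\,.
\end{equation}
Only finitely many matrices $M$ occur, so $F$ is Lipschitz. Moreover $DF(x)=\Phi(\CalT-x)$ for almost all $x$, where $\Phi$ is a measurable function on $X$ that takes finitely many values. We call the complex $d\times d$ matrix
\[
E_\sigma:=\int_X\Phi\,d\mu
\]
the {\bf mean slope}. In what follows $\sigma$ is always fixed first, so null sets may depend on it.

\begin{lemma}\label{linear}
For almost every $\CalT$ we have $F(x)=E_\sigma x+o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\Pf The maps $F_R(x)=(F(Rx)-F(0))/R$ vanish at $0$ and are uniformly Lipschitz. By the ergodic theorem the average of $DF_R$ over any box tends to $E_\sigma$. Thus any locally uniform limit of the $F_R$, as $R\to\infty$, has derivative $E_\sigma$ almost everywhere, and so it is the map $x\mapsto E_\sigma x$. By the Arzel\`a--Ascoli theorem, $F_R$ converges to this map uniformly on the unit ball. \qed

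\section{A formula for the volumes}\label{volumes}

The next result extends \eqref{one}, which is the case in which $\sigma$ is the identity. It needs no symmetry. Note that $\sigma$ is applied to the volumes but not to the frequencies.

\begin{theorem}\label{formula}
For every tiling system and every $\sigma\in\Aut(\CC)$,
\[
f_1\,\sigma(v_1)+\dots+f_m\,\sigma(v_m)=\det E_\sigma\,.
\]
\end{theorem}

\Pf Choose a tiling $\CalT$ which has the frequencies $f_j$ and satisfies Lemma~\ref{linear}. Let $B_R=[-R,R]^d$. We compute $I_R:=\int_{B_R}\det DF$ in two ways.

First, let $F_1,\dots,F_d$ be the components of $F$, and let $L_1,\dots,L_d$ be those of $x\mapsto E_\sigma x$. On each simplex a telescoping sum gives
\[
dF_1\wedge\dots\wedge dF_d-dL_1\wedge\dots\wedge dL_d=d\beta\,,
\]
where
\[
\beta=\sum_{k=1}^d(-1)^{k-1}(F_k-L_k)\,dF_1\wedge\dots\wedge dF_{k-1}\wedge dL_{k+1}\wedge\dots\wedge dL_d\,.
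\]
Apply Stokes' theorem to each polytope $\Delta\cap B_R$. As $F$ is continuous, two adjacent simplices give the same restriction of $\beta$ to their common facet, so the interior terms cancel. On $\partial B_R$ the coefficients of $\beta$ are $o(R)$, because $DF$ is bounded and Lemma~\ref{linear} holds. Hence
\begin{equation}\label{first}
I_R=(2R)^d\det E_\sigma+o(R^d)\,.
\end{equation}

Second, only $O(R^{d-1})$ simplices meet $\partial B_R$, so \eqref{jac} gives
\[
I_R=\sum_{\Delta\subset B_R}\sigma(\vol(\Delta))+O(R^{d-1})\,.
\]
For a tile $t$ of $\CalT$ and a simplex $\Delta$ put $a(t,\Delta)=\sigma(\vol(t\cap\Delta))$. These numbers take finitely many values, so they are bounded. Both the tiles and the simplices partition space up to sets of measure $0$, and $\sigma$ is additive. Therefore
\[
\sum_t a(t,\Delta)=\sigma(\vol(\Delta))\qquad\text{and}\qquad\sum_\Delta a(t,\Delta)=\sigma(\vol(t))\,,
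\]
all sums being finite. There are $O(R^{d-1})$ intersecting pairs $(t,\Delta)$ in which just one member lies in $B_R$. Exchanging the order of summation, we obtain
\begin{equation}\label{second}
I_R=\sum_{t\subset B_R}\sigma(\vol(t))+O(R^{d-1})=(2R)^d\sum_j f_j\,\sigma(v_j)+o(R^d)\,.
\end{equation}
Now compare \eqref{first} and \eqref{second}. \qed

\section{Symmetry}\label{symmetry}

\subsection{The restriction}\
The autocorrelation records only pairs of atoms. This is enough, because the mean slope can be read from typical pairs that are far apart.

\begin{prop}\label{intertwine}
If $g$ is admissible then $\sigma(g)E_\sigma=E_\sigma\,g$ for every $\sigma\in\Aut(\CC)$.
\end{prop}

\Pf Write $E=E_\sigma$, fix $\epsilon>0$, and let
\[
A=\{z\in D:\ |\sigma(z)-Ez|>\epsilon|z|\}\,.
\]
If $p,q$ are atoms of one tiling then $\sigma(q-p)=F(q)-F(p)$. By Lemma~\ref{linear}, for almost every tiling and each $p$ there are only finitely many atoms $q$ with $q-p\in A$. Dominated convergence in \eqref{auto} then gives $\gamma(A\cap B_R)=o(R^d)$.

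Let $U$ be a box. Since $g$ is admissible,
\[
\gamma(\{z\in RU:\ gz\in A\})\ \le\ c^{-1}\gamma(A\cap R\,gU)=o(R^d)\,.
\]
By Lemma~\ref{spread}, for large $R$ there is therefore a $z\in RU$ with $\eta(z)>0$ such that neither $z$ nor $gz$ is in $A$. Both lie in $D$, since $\eta(gz)>0$. Using $\sigma(gz)=\sigma(g)\sigma(z)$, we get
\[
|(\sigma(g)E-Eg)z|\ \le\ |\sigma(g)(Ez-\sigma(z))|+|\sigma(gz)-Egz|\ \le\ \epsilon\,(\|\sigma(g)\|+\|g\|)\,|z|\,.
\]
Here $\epsilon$ is arbitrary, and $U$ can be an arbitrarily small box around any non-zero vector. Thus $\sigma(g)E-Eg=0$. \qed

\begin{lemma}\label{integral}
The eigenvalues of an admissible map are algebraic integers. The orthogonal symmetries of the diffraction form a finite group.
\end{lemma}

\Pf The set $D_+=\{z:\eta(z)>0\}$ is locally finite, and it spans $\RR^d$ by Lemma~\ref{spread}. So only finitely many orthogonal maps preserve it. Each of its elements is a sum of edge vectors of simplices, of which there are finitely many. Hence $D_+$ generates a finitely generated abelian group. An admissible map $g$ sends this group into itself, and so satisfies a monic integer polynomial on it. The group spans $\RR^d$, so $g$ satisfies the same polynomial on $\RR^d$. \qed

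\medskip
We shall use two standard facts about $\Aut(\CC)$. Every embedding of a number field into $\CC$ extends to an automorphism. Also, if $k\subset\CC$ is a countable field, then a number fixed by all the automorphisms that fix $k$ lies in $k$.

\begin{theorem}\label{main}
Let $(X,\mu)$ be a tiling system in $\RR^d$, with any choice of atoms. Its symmetry field $K$ is a number field, and
\[
[K:\QQ]\ \le\ \dim_\QQ(\QQ v_1+\dots+\QQ v_m)\,.
\]
Furthermore $K$ is contained in the field generated by the ratios $v_i/v_j$.
\end{theorem}

\Pf Put $S(\sigma)=\sum_jf_j\,\sigma(v_j)$. If $S(\sigma)\ne0$ then $E_\sigma$ is invertible, by Theorem~\ref{formula}. Proposition~\ref{intertwine} then gives $\sigma(g)=E_\sigma gE_\sigma^{-1}$ for every admissible $g$, so $\sigma(\tr g)=\tr g$. Together with \eqref{one} this shows that
\begin{equation}\label{key}
S(\mathrm{id})=1\,,\qquad S(\sigma)=0\quad\text{whenever $\sigma$ is not the identity on $K$.}
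\end{equation}

Let $b_1,\dots,b_r$ be a basis of $\QQ v_1+\dots+\QQ v_m$. Expanding the $v_j$ in this basis, we can write $S(\sigma)=\sum_ih_i\,\sigma(b_i)$ with real numbers $h_i$ that do not depend on $\sigma$. By Lemma~\ref{integral} the field $K$ is algebraic. Let $K_0\subset K$ be a subfield of finite degree $N$, and let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_N$ be automorphisms extending its $N$ embeddings. For $k\neq l$ the automorphism $\sigma_k^{-1}\sigma_l$ is not the identity on $K_0$. So $S(\sigma_k^{-1}\sigma_l)=\delta_{kl}$ by \eqref{key}. Applying $\sigma_k$ to this equation gives
\begin{equation}\label{dual}
\sum_{i=1}^r\sigma_k(h_i)\,\sigma_l(b_i)=\delta_{kl}\qquad(1\le k,l\le N)\,.
\end{equation}
The identity matrix of size $N$ thus factors through $\CC^r$, and $N\le r$. As $K_0$ was arbitrary, $[K:\QQ]\le r$.

Finally, if $\sigma$ fixes all the ratios $v_i/v_j$ then $S(\sigma)=\sigma(v_1)/v_1\neq0$ by \eqref{one}. So $\sigma$ fixes $K$, and the last statement follows. \qed

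\begin{coro}\label{mono}
Suppose that the tiles of a tiling system are all congruent, or merely that their volumes are rational multiples of one another. Then the characteristic polynomial of every admissible map has integer coefficients. In particular:
\begin{itemize}
\item[(i)] for $d=2$, a rotation preserving the diffraction has order $1,2,3,4$ or $6$;
\item[(ii)] for $d=3$, the symmetry group of the diffraction is one of the crystallographic point groups, and so is never icosahedral;
\item[(iii)] if $X$ is uniquely ergodic and $\lambda\Lambda\subset\Lambda$ for a real number $\lambda\neq0$ and the atoms $\Lambda$ of one of its tilings, then $\lambda\in\ZZ$.
\end{itemize}
\end{coro}

\Pf Here $K=\QQ$. The powers of an admissible map are admissible, so their traces are rational. By Newton's identities the characteristic polynomial is rational, and by Lemma~\ref{integral} it is integral.

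An orthogonal symmetry has finite order. If it is a rotation of order $n$ in dimension $2$ or $3$, or the negative of one, then its trace is an integer only for $n\in\{1,2,3,4,6\}$. This gives (i). The finite subgroups of $O(3)$ with only such elements are the crystallographic point groups, which gives (ii). In (iii), Remark~\ref{sources} shows that $\lambda$ is an algebraic integer and that $d\lambda$ is rational. \qed

\medskip
By Remark~\ref{sources}(ii), the same restrictions hold for orthogonal symmetries of the measure $\mu$, and for those of a uniquely ergodic hull.

\subsection{The least number of tiles}\
For $n\ge3$ the number $2\cos(2\pi/n)$ has degree $\varphi(n)/2$. So Theorem~\ref{main} has the following consequence.

\begin{coro}\label{count}
If the diffraction of a tiling system in $\RR^2$ or $\RR^3$ is invariant under a rotation of order $n\ge3$, then there are at least $\varphi(n)/2$ tiles of different volumes. In particular there are at least that many non-congruent tiles. \qed
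\end{coro}

Table~\ref{table} lists cases in which known tilings attain this number of non-congruent tiles. See \cite{BG} for the classical examples and \cite{deBruijn,GR} for the rhombus tilings obtained from multigrids.

\begin{table}[ht]
\caption{The least number of non-congruent tiles.}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{|l|c|l|}\hline
symmetry & tiles & attained by\\ \hline\hline
$6$-fold & $1$ & Taylor--Socolar, Hat, Spectre\\
$5$-fold or $10$-fold & $2$ & Penrose rhombs\\
$8$-fold & $2$ & Ammann--Beenker\\
$12$-fold & $2$ & squares and triangles\\
$p$-fold, $p$ an odd prime & $(p-1)/2$ & multigrid rhombs\\
$2^k$-fold, $k\ge2$ & $2^{k-2}$ & multigrid rhombs\\
icosahedral & $2$ & Ammann rhombohedra\\ \hline
\end{tabular}
\end{center}
\end{table}

At the minimum there is no freedom left in the frequencies.

\begin{prop}\label{extremal}
Suppose that the tiles have exactly $r=[K:\QQ]$ different volumes $b_1,\dots,b_r$, and let $h_i$ be the total frequency of the tiles of volume $b_i$. Choose the unit of length so that $b_r=1$. Then $b_1,\dots,b_r$ is a basis of $K$ over $\QQ$, and $h_1,\dots,h_r$ is the dual basis for the trace form of $K$.
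\end{prop}

\Pf By Theorem~\ref{main} the $b_i$ are independent over $\QQ$, so \eqref{dual} holds with these $b_i,h_i$ and with $K_0=K$, $N=r$. Write $b,h\in\CC^r$ for the corresponding vectors. By \eqref{dual} the vectors $\sigma_k(h)$ are independent. Hence the equations $\sigma_k(h)\cdot y=0$, for $k=2,\dots,r$, have the line $\CC b$ as their solution set.

If $\sigma$ fixes $K$ then $S(\sigma_k^{-1}\sigma)=0$ for $k\geq 2$, so $y=\sigma(b)$ solves these equations. Since $b_r=1$ we get $\sigma(b)=b$. Thus the $b_i$ lie in $K$ and form a basis of it. The matrix $(\sigma_l(b_i))$ is invertible, so the equations $\sum_ih_i\,\sigma_l(b_i)=\delta_{1l}$ determine $h$. The dual basis satisfies the same equations. \qed

\begin{remark}
For $r=2$ this says that $h_1/h_2=-1/\sigma(b_1/b_2)$, where $\sigma$ is the conjugation of the quadratic field $K$. The volume ratios $\tau=(1+\sqrt5)/2$, $1/\sqrt2$ and $\sqrt3/4$ of the Penrose, Ammann--Beenker and square--triangle tiles give the familiar frequency ratios $\tau$, $\sqrt2$ and $4/\sqrt3$. We also see that two tiles can make a five-fold tiling system only if the ratio of their volumes is an element of $\QQ(\sqrt5)$ of negative norm.
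\end{remark}

\section{Tilings from model sets}\label{modelsets}

In this section we show that the bound on the number of volumes is attained for every finite group, in every dimension. Let $G\subset O(d)$ be finite, let $K_G$ be the field generated by its traces, and put $r=[K_G:\QQ]$.

The construction is easy if $G$ can be written with matrices over $K_G$. In general it cannot. We then deform a model set, in the manner of the shape changes of \cite{CS}, and correct the volumes by an integer flow. Bounded flows are used for related purposes in \cite{Lac92,MU}.

\subsection{The cut and project scheme}\
Every real representation of a finite group can be realized over the real algebraic numbers. So we may choose a basis of $\RR^d$ in which the matrices of $G$ have entries in a number field $K'$, with $K_G\subset K'\subset\RR$. We use these coordinates from now on. This changes all volumes by a common factor.

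Regard $V=(K')^d$ as a vector space over $\QQ$. The embeddings $\kappa:K'\longrightarrow\CC$, applied to coordinates, give a decomposition $V\otimes\CC=\bigoplus_\kappa V_\kappa$ with $V_\kappa\simeq\CC^d$. Let $\kappa_0$ be the inclusion. Separating it from the other embeddings gives a $G$-invariant splitting
\[
V\otimes\RR=\RR^d\oplus H\,,\qquad x\mapsto(x,x^\star)\,,
\]
into physical and internal space. Let $L\subset V$ be a $G$-invariant lattice of full rank, and let $W\subset H$ be a $G$-invariant solid ellipsoid centered at $0$. Then
\[
\Lambda_0=\{x\in L:\ x^\star\in W\}
\]
is a regular model set, or a lattice if $K'=\QQ$. It is a Delone set of finite local complexity. For each $z$, the set of $x$ with $x,x+z\in\Lambda_0$ has a density $\eta_0(z)$, uniformly in the position of the averaging box \cite[Ch.~7]{BG}. Since $g\Lambda_0=\Lambda_0$ for $g\in G$, we have $\eta_0(gz)=\eta_0(z)$.

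We triangulate $\Lambda_0$ by Lemma~\ref{delaunay}. By a {\bf form} we mean an alternating $\QQ$-multilinear map $\psi:V^d\longrightarrow\CC$, which we extend multilinearly to $V\otimes\CC$. For a simplex $\Delta$, we write $\psi(\Delta)$ for its value on the positively ordered edge vectors from one vertex.

\begin{lemma}\label{flow}
Let $\psi$ be a form which takes integer values on $L$ and vanishes on the physical space $\RR^d$. There is a bounded integer function $n(\Delta,\Delta')=-n(\Delta',\Delta)$, defined on pairs of simplices with a common facet, such that $\psi(\Delta)=\sum_{\Delta'}n(\Delta,\Delta')$ for all $\Delta$.
\end{lemma}

\Pf View $\psi$ as a constant differential form on $\RR^d\oplus H$. Since it vanishes on $\RR^d$, it equals $\sum_i dy_i\wedge\alpha_i$, where the $y_i$ are coordinates on $H$ and the $\alpha_i$ are constant. So $\psi=d\alpha$, where $\alpha=\sum_iy_i\alpha_i$ is bounded on $\RR^d\times W$. Lift each simplex to $\RR^d\times W$ by lifting its vertices. By Stokes' theorem, $d!$ times the integrals of $\alpha$ over the lifted facets give a bounded real solution of the stated equations.

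Now impose only the equations belonging to a finite set of simplices, and require each unknown to lie between the floor and the ceiling of its real value. The incidence matrix of a directed graph is totally unimodular, so this feasible system with integer data has an integer solution \cite[Ch.~19]{Schrijver}. A diagonal argument gives an integer solution of all the equations, within the same bounds. \qed

\subsection{The deformation}\
Let $\mathcal N$ be the space of forms that vanish on every $V_\kappa$. The group $\Aut(\CC)$ permutes the $V_\kappa$, and so preserves $\mathcal N$. A basis of $\mathcal N$ in reduced echelon form is therefore rational. After scaling it we have a basis $\psi_1,\dots,\psi_s$ of forms to which Lemma~\ref{flow} applies.

\begin{lemma}\label{deform}
There are $\QQ$-linear maps $\pi:V\longrightarrow\RR^d$ commuting with $G$, and arbitrarily close to the inclusion, with the following properties.
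\begin{itemize}
\item[(i)] For some $u>0$, the difference $\pi(x)-ux$ is a linear function of $x^\star$.
\item[(ii)] We have $\det\circ\,\pi=\theta+\sum_l\epsilon_l\psi_l$, where the form $\theta$ takes its values on $V$ in $K_G$, and the real numbers $\epsilon_l$ are arbitrarily small.
\end{itemize}
\end{lemma}

\Pf Let $\Sigma$ be the set of embeddings of $K'$ which are the identity on $K_G$. For $\kappa\in\Sigma$, the representation $g\mapsto\kappa(g)$ has the same character as $G$. So there is an invertible matrix $C_\kappa$ with $C_\kappa\,\kappa(g)=g\,C_\kappa$ for all $g\in G$. We can take $C_{\kappa_0}=I$ and $C_{\bar\kappa}=\overline{C_\kappa}$. In particular $C_\kappa$ is real if $\kappa$ is real.

As $K'$ is dense in $K'\otimes\RR$, we can choose $c\in K'$ close to $1$ with all its other conjugates close to $0$. We can also arrange that $\kappa(c)$ has the sign of $\det C_\kappa$ for each real $\kappa\in\Sigma$. For $\kappa\in\Sigma$ choose $u_\kappa\in\CC$ such that
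\[
u_\kappa^{\,d}\det C_\kappa=\kappa(c)\,,\qquad u_{\bar\kappa}=\overline{u_\kappa}\,,\qquad u_{\kappa_0}>0\,.
\]
Define
\[
\pi(x)=\sum_{\kappa\in\Sigma}u_\kappa C_\kappa\,\kappa(x)\,,\qquad
\theta=\Tr_{K'/K_G}(c\cdot\det)=\sum_{\kappa\in\Sigma}\kappa(c)\,(\det\circ\,\kappa)\,.
\]
Then $\pi$ is real, commutes with $G$, and satisfies (i) with $u=u_{\kappa_0}$.

If $\kappa\in\Sigma$, both $\det\circ\,\pi$ and $\theta$ restrict to $\kappa(c)\det$ on $V_\kappa$. If $\kappa\notin\Sigma$, both vanish on $V_\kappa$. Their difference is thus a real element of $\mathcal N$, say $\sum_l\epsilon_l\psi_l$. As the conjugates of $c$ approach $(1,0,\dots,0)$, the map $\pi$ tends to the inclusion. Both forms then tend to $\det\circ\,\kappa_0$, and so $\epsilon_l\to0$. \qed

\subsection{The tiles}\

\begin{theorem}\label{sharp}
Let $G\subset O(d)$ be finite. The least number of different tile volumes in a tiling system with $G$-invariant diffraction is exactly $[K_G:\QQ]$.
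\end{theorem}

\Pf The lower bound is given by Theorem~\ref{main}. For the construction, fix flows $n_l$ for the forms $\psi_l$, and then take $\pi$ from Lemma~\ref{deform}. Extend $\pi|_{\Lambda_0}$ affinely over each simplex. If $\pi$ is close enough to the inclusion then this map has derivative uniformly close to $I$, so it is a homeomorphism of $\RR^d$. The simplices $\pi\Delta$ form a new triangulation of finite local complexity, and
\[
d!\,\vol(\pi\Delta)=\theta(\Delta)+\sum_{\Delta'}e(\Delta,\Delta')\,,\qquad\text{where}\quad e=\sum_l\epsilon_l\,n_l\,.
\]
The function $e$ takes finitely many values, and we may suppose them to be as small as we like.

Whenever $e(\Delta,\Delta')>0$, remove a pyramid of volume $e(\Delta,\Delta')/d!$ from $\pi\Delta$ and attach it to $\pi\Delta'$. The base of the pyramid is the common facet, and its apex lies on the segment joining the barycenter of that facet to the barycenter of $\pi\Delta$. These pyramids do not overlap. We obtain a tiling of finite local complexity in which the tile coming from $\Delta$ has volume $\theta(\Delta)/d!\in K_G$.

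Next we reduce the number of volumes to $r$. The inclusion $K_G\subset\RR$ extends to a linear functional $\ell$ on $K_G\otimes\RR\simeq\RR^r$. Our finitely many volumes lie in the half-space $\ell>0$, and hence in the interior of a simplicial cone whose generators lie in this half-space. After a small perturbation, the generators are positive elements of $K_G$. Dividing them by a common denominator gives positive numbers $b_1,\dots,b_r$ such that every volume is a sum of copies of them. We cut each prototile by parallel hyperplanes into pieces with these volumes.

Finally, place a unit atom at each point of $\pi(\Lambda_0)$, assign it to a tile containing it, and use colors to record the assignment. Let $X$ be the orbit closure of this tiling, and let $\mu$ be any ergodic measure on $X$. By Lemma~\ref{deform}(i) we have $\pi(x)=ux+O(1)$ on $\Lambda_0$. Since the densities $\eta_0(z)$ exist uniformly, every tiling in $X$ has the autocorrelation coefficients
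\[
\eta(y)=u^{-d}\sum_{\pi(z)=y}\eta_0(z)\,,
\]
where the sum has finitely many non-zero terms. These are $G$-invariant, because $\eta_0$ is $G$-invariant and $\pi$ commutes with $G$. \qed

\begin{remark}\label{four}
A finite group is thus a group of diffraction symmetries of some tiling system with tiles of equal volume if and only if its traces are rational. For $d\le3$ these are the crystallographic groups, but for $d=4$ there are others. Let $G$ consist of the maps $x\mapsto axb^{-1}$ of the real quaternions, with $a\in\langle i,j\rangle$ and $b\in\langle e^{i\pi/3},j\rangle$. The traces $4\operatorname{Re}(a)\operatorname{Re}(b)$ are integers. The rational span of $G$ is the tensor product of the quaternion algebras $(-1,-1)_\QQ$ and $(-3,-1)_\QQ$. It is ramified at $2$ and $3$, so it is not $M_4(\QQ)$, and $G$ preserves no lattice in $\RR^4$.
\end{remark}

\section{Concluding remarks}\label{cr}

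We have seen that a forbidden symmetry must be reflected in the arithmetic of the tile volumes. This explains why the Taylor--Socolar, Hat and Spectre tilings could not have had one, and why Penrose's two tiles cannot be reduced to one.

Each hypothesis has a role. Without ergodicity, we can fill $n$ wedges around a point with congruent isosceles triangles of apex angle $2\pi/n$. The diffraction is $n$-fold, but the tiling is a twinned crystal. Without finite local complexity under translations there is the pinwheel tiling \cite{Radin}, which uses one triangle in infinitely many orientations and has circularly symmetric diffraction \cite{MPS}. The weights must be positive, since independent random signs make the diffraction constant. Lastly, the tiles must not overlap, as Gummelt's coverings by one decagon show \cite{Gummelt}.

Three questions are left open. The first is whether the restriction holds for one polygon in finitely many orientations when tiles may slide along arbitrarily long segments. The other two arise because Theorem~\ref{sharp} counts volumes, not shapes. We do not know whether $\varphi(n)/2$ non-congruent tiles suffice for every $n$, nor whether the group of Remark~\ref{four} can be realized with congruent tiles.

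\end{document}
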